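\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lap}{\mathsf L}

\title[Flocking at every density]{Flocking at every density:\\ from short-range alignment to hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the discrete-time Cucker-Smale (C-S) dynamics with a finite interaction range at fixed density, where the communication graph is disconnected. We prove that a Poisson crowd of \emph{any} density, in any dimension, flocks. For a generic smooth gain function the flocking is exact. If stimuli below an arbitrarily small threshold are ignored, it holds up to that threshold, and for a constant gain it holds up to an error which vanishes with the gain. We deduce the pressureless Euler equations as the hydrodynamic limit at fixed density, from data which need not be monokinetic. For the unmodified continuous-time C-S system we obtain the same limit whenever the number of neighbors diverges, however slowly.
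\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A bird in a flock reacts to a handful of neighbors, and yet the whole flock agrees on one velocity. The models of Vicsek et al.\ \cite{V} and of Cucker and Smale \cite{CS} were designed to explain how local rules produce such global order. Ha and Tadmor \cite{HT} followed the C-S system
\begin{equation}\label{eq:CS}
\dot x_i=v_i,\qquad \dot v_i=\frac{\lambda}{n}\sum_j\phi(x_i-x_j)(v_j-v_i),
\end{equation}
with coupling $\lambda$ and normalization $n$, through its kinetic and hydrodynamic descriptions. They proved flocking at each level, and their results were sharpened in \cite{HL,CFRT}. This theory leaves two questions. Its unconditional results require a long-range kernel, so does a large crowd flock when interactions are local? And its hydrodynamic system is not closed, so do the particles select a closure?

The known answers to the first question rely on connectivity, either assumed for all time \cite{JLM} or enforced by a density or a coupling strength which grows with the size of the crowd \cite{CLG,MPT}. An exception is the circle, where agents cannot avoid each other \cite{DS}. In higher dimensions they may travel in parallel lanes forever, and one can only hope for a statement about typical data; see \cite{S}. The known answers to the second question start from a kinetic equation with an added relaxation term \cite{FK}, or from particles which are already nearly monokinetic \cite{CC}. The fixed-density scaling of \eqref{eq:CS} was recently proposed in \cite{CHLW}, on a formal level.

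We address both questions at \emph{fixed density}: the interaction range is $1$, the mean number of agents per unit volume is an arbitrary $n>0$, and the crowd is infinite or arbitrarily large. Only the initial data are random. Section \ref{sec:particle} introduces the \emph{particle description}. It is the C-S scheme in discrete time,
\[
v_i(t+1)=v_i+\sum_j\gamma\big(p_{ij}|v_j-v_i|\big)\,p_{ij}(v_j-v_i),\qquad x_i(t+1)=x_i+v_i(t+1).
\]
Here $p_{ij}=\phi(x_i-x_j)$, except in crowded places, where the weights are normalized to keep the scheme stable. The \emph{gain} $\gamma$ tells how strongly an agent responds to a stimulus of a given size. A constant gain gives the linear C-S law.

Section \ref{sec:kinetic} contains the \emph{kinetic description}. We prove two forms of molecular chaos, which show that the agents cannot keep avoiding each other. In Section \ref{sec:flock} we apply them to the limiting velocity variance per agent, $\Lambda_\infty$. At every density and in every dimension we find the following.
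\begin{itemize}
\item If stimuli below $\theta>0$ are ignored, then almost surely \emph{all} final velocities lie within $\theta/\phi(0)$ of each other (Theorem \ref{thm:gap}).
\item For a dense $G_\delta$ set of smooth gains, $\Lambda_\infty=0$ for all bounded, compactly supported velocity densities (Theorem \ref{thm:generic}).
\item For the linear law $\gamma\equiv h$ and regular velocity densities, $\Lambda_\infty\to0$ as $h\to0$ (Theorem \ref{thm:linear}).
\end{itemize}

Section \ref{sec:hydro} is devoted to the \emph{hydrodynamic description}. Theorem \ref{thm:hydro} bounds the distance between the particles and smooth pressureless Euler flow in terms of $\Lambda_\infty$. For a generic gain, this is a hydrodynamic limit for a deterministic system at fixed density and fixed coupling. Theorem \ref{thm:ode} gives the same limit for \eqref{eq:CS} itself when $n\to\infty$ arbitrarily slowly, far below the connectivity threshold. We do not prove exact flocking for the linear law with both density and coupling fixed; Section \ref{sec:epi} explains the obstacle.

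\section{A particle description of short-range flocking}\label{sec:particle}

\subsection{The model}
Let $d\ge1$, and let $B_r$ be the closed ball of radius $r$ about $0$. Throughout, $\phi\in C^2(\R^d)$ is even and supported in $B_1$, with $0\le\phi\le\phi(0)\le\frac13$ and $\phi(0)>0$. For $i\ne j$ we set
\[
p_{ij}:=\frac{\phi(x_i-x_j)}{\max\{m_i,m_j\}},\qquad m_i:=\max\Big\{1,\ 3\sum_{k\ne i}\phi(x_i-x_k)\Big\},
\]
and $p_{ii}:=0$. We call $p_{ij}|v_j-v_i|$ the \emph{stimulus} of the pair. A gain is a Borel function $\gamma:(0,\infty)\to[0,1]$, extended by $\gamma(0)=0$. With $a_{ij}:=\gamma(p_{ij}|v_j-v_i|)\,p_{ij}$, the dynamics is
\begin{equation}\label{eq:model}
v_i(t+1)=v_i(t)+\sum_ja_{ij}(t)\big(v_j(t)-v_i(t)\big),\qquad x_i(t+1)=x_i(t)+v_i(t+1).
\end{equation}
The weights $a_{ij}$ are symmetric and $\sum_ja_{ij}\le\frac13$. Velocities which start in $B_V$ therefore stay there. By induction we have a \emph{finite speed of propagation}: the agents found in a set $A$ at time $t$, together with their histories, are determined by the initial configuration in $A+B_{(V+2)t}$. In particular, \eqref{eq:model} makes sense for infinite, locally finite crowds.

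Let $f\ge0$ be bounded and supported in $B_V$, with $n:=\int f\,dv>0$ and $u_c:=\frac1n\int vf\,dv$. The \emph{Poisson crowd} is the solution issued from a Poisson process on $\R^d\times\R^d$ of intensity $f(v)\,dx\,dv$.

If a quantity $\xi_i$ is attached to each agent by a translation invariant rule, its average per agent is
\[
\langle\xi\rangle:=\frac1n\,\E\sum_{x_i(0)\in[0,1)^d}\xi_i .
\]
Agents may equally be counted at any other position $y_i$ for which $y_i-x_i(0)$ is translation invariant. Indeed, Campbell's formula and Fubini's theorem give
\begin{equation}\label{eq:transport}
\E\sum_{y_i\in A}\xi_i=n|A|\,\langle\xi\rangle .
\end{equation}
Let $\nu_t$ be the law of $v_i(t)$ under $\langle\cdot\rangle$. Flocking will be measured by the fluctuations
\[
\Lambda(t)=\Lambda(t;\gamma,f):=\int|v-u_c|^2\,d\nu_t(v).
\]

\subsection{Dissipation of fluctuations}
Consider also the finite crowd obtained by deleting, at time $0$, all agents outside $[0,L]^d$. For it we set $\Lambda_L(t):=(nL^d)^{-1}\E\sum_i|v_i(t)-u_c|^2$.

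\begin{proposition}\label{prop:energy}
The mean of $\nu_t$ is $u_c$, and
\begin{equation}\label{eq:diss}
\Lambda(t)-\Lambda(t+1)\ge\frac12\Big\langle\sum_ja_{ij}(t)|v_j(t)-v_i(t)|^2\Big\rangle .
\end{equation}
Thus $\Lambda_\infty(\gamma,f):=\lim_{t\to\infty}\Lambda(t)$ exists. Moreover, for every $s$,
\begin{equation}\label{eq:finite}
\lim_{L\to\infty}\ \sup_{t\ge s}\Lambda_L(t)=\Lambda(s).
\end{equation}
\end{proposition}

\begin{proof}
For a finite crowd, $v(t+1)=v-\Lap v$, where $\Lap$ is the symmetric matrix with quadratic form $(z,\Lap z)=\frac12\sum_{i,j}a_{ij}|z_j-z_i|^2$. It annihilates constants and satisfies $0\le\Lap\le\frac23$. Hence momentum is conserved, and
\[
\|v-u_c\|^2-\|v(t+1)-u_c\|^2=2(v,\Lap v)-\|\Lap v\|^2\ge(v,\Lap v).
\]
Take expectations, divide by $nL^d$ and let $L\to\infty$. Outside a boundary layer of width $O(t+1)$ the agents evolve as in the infinite crowd, and each agent in that layer contributes a bounded amount. All three claims follow.
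\end{proof}

By \eqref{eq:finite}, every bound on $\Lambda_\infty$ is also a statement about large finite crowds in $\R^d$, with a relaxation time independent of the number of agents.

\subsection{Gains with a gap}
We say that $\gamma$ has a \emph{gap at} $\theta>0$ if $\gamma=0$ on $(0,\theta]$ and $\gamma_0:=\inf_{s>\theta}\gamma(s)>0$. The basic example is $\gamma=\mathbf 1_{(\theta,\infty)}$, the linear scheme in which increments of size at most $\theta$ are dropped. Agent $i$ is \emph{active} at time $t$ if $a_{ij}(t)>0$ for some $j$. As in gases which lose a fixed amount of energy in each inelastic collision \cite{DV}, activity must come to an end.

\begin{lemma}[Finite activity]\label{lem:active}
If $\gamma$ has a gap, then
\[
\eta_s:=\big\langle\mathbf 1\{i\text{ is active at some time }t\ge s\}\big\rangle\longrightarrow0\qquad\text{as }s\to\infty .
\]
In particular, almost surely every agent changes its velocity finitely many times.
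\end{lemma}

\begin{proof}
If $a_{ij}>0$, then $a_{ij}|v_j-v_i|^2\ge\gamma_0\theta^2/p_{ij}\ge3\gamma_0\theta^2$. So \eqref{eq:diss} gives $\gamma_0\theta^2\eta_s\le\Lambda(s)-\Lambda_\infty$.
\end{proof}

A gain is \emph{nonsingular} if, for every $N$, one step of \eqref{eq:model} carries absolutely continuous laws on $\R^{2dN}$ to absolutely continuous laws. Up to a given time, any finitely many agents of the Poisson crowd evolve as in a large finite crowd. Therefore, for a nonsingular gain,
\begin{equation}\label{eq:distinct}
\nu_t\text{ has no atoms, and almost surely }v_i(t)\ne v_j(t)\text{ for all }i\ne j .
\end{equation}

\begin{lemma}\label{lem:nonsing}
The gain $\mathbf 1_{(\theta,\infty)}$ is nonsingular. If $\gamma$ is a smooth gain, then $\kappa\gamma\mathbf 1_{(\theta,\infty)}$ is nonsingular for almost every $\kappa\in(0,1)$.
\end{lemma}

\begin{proof}
The position update preserves Lebesgue measure. The velocity update fixes $x$ and has the form $v\mapsto v-\kappa G(x,v)$. Here $G$ is smooth in $v$ off the closed null set where some stimulus equals $\theta$. By the inverse function theorem and Fubini's theorem, it suffices that $\det(I-\kappa D_vG)\ne0$ almost everywhere. For the first gain, $\kappa=1$ and $D_vG=\Lap\le\frac23$. For the second, the determinant is, at each $(x,v)$, a polynomial in $\kappa$ which equals $1$ at $\kappa=0$, and we apply Fubini's theorem again.
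\end{proof}

\section{From particles to molecular chaos}\label{sec:kinetic}

\subsection{Chaos after free flight}
We stop the interaction at time $s$ and let the agents fly on for a time $\tau$:
\[
\omega_s^\tau:=\big\{(x_i(s)+\tau v_i(s),\,v_i(s))\big\}_i .
\]
That free motion restores Poisson statistics is a classical idea \cite{D,K}. We need the following version.

\begin{lemma}\label{lem:chaos}
Let $\gamma$ be nonsingular, fix $s$, and let $A_1,\dots,A_k\subset\R^{2d}$ be disjoint bounded Borel sets. As $\tau\to\infty$, the numbers of points of $\omega_s^\tau$ in these sets converge in law to independent Poisson variables with means $n\,(dx\otimes\nu_s)(A_l)$.
\end{lemma}

\begin{proof}
We use the Chen-Stein theorem in the form of \cite[Theorem 2]{AGG}. Let $(I_\alpha)$ be indicator variables, each independent of the family of those outside a neighborhood $\mathcal N_\alpha\ni\alpha$. Then their joint law is within total variation distance $4(b_1+b_2)$ of that of independent Poisson variables with the same means, where
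\[
b_1=\sum_\alpha\sum_{\beta\in\mathcal N_\alpha}\E I_\alpha\,\E I_\beta,\qquad
b_2=\sum_\alpha\sum_{\beta\in\mathcal N_\alpha\setminus\{\alpha\}}\E I_\alpha I_\beta .
\]
For $z\in\mathbb Z^d$, let $Y_{z,l}$ count the agents with $x_i(s)\in z+[0,1)^d$ whose free flight ends in $A_l$, and let $I_{z,l}=\min\{1,Y_{z,l}\}$. By finite speed of propagation we may take $\mathcal N_{z,l}=\{(z',l'):|z-z'|\le C\}$. Here and below, $C$ does not depend on $\tau$.

By \eqref{eq:transport}, $\sum_z\E Y_{z,l}=n\,(dx\otimes\nu_s)(A_l)$. The agents counted by $Y_{z,l}$ have their velocities in a ball of radius $C/\tau$. Since $\nu_s$ has no atoms, $\sup_z\E Y_{z,l}\to0$, and so $b_1\to0$.

Both $b_2$ and $\E\sum(Y_{z,l}-I_{z,l})$ are at most the expected number of ordered pairs of distinct agents which are within distance $C$ at time $s$ and both land in $\bigcup_lA_l$. By \eqref{eq:transport} this number is bounded by
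\[
C\,\big\langle\#\{j\ne i:\ |x_j(s)-x_i(s)|\le C,\ |v_j(s)-v_i(s)|\le C/\tau\}\big\rangle .
\]
The count is dominated by the number of agents initially within distance $C+2Vs$ of agent $i$, which has finite mean. The bound thus tends to zero by \eqref{eq:distinct}.
\end{proof}

\subsection{Chaos along the linear dynamics}\label{subsec:linear}
Now let $\gamma\equiv h$ be a small constant. The interaction never stops, and we shall propagate chaos instead. We assume that $f$ is \emph{regular}, in the sense that
\begin{equation}\label{eq:flat}
f\in C^2_c(\R^d),\qquad|\nabla f|\le Cf\,(1+|\log f|)^{3/2}\quad\text{where }f>0 .
\end{equation}
An example is $f=c\exp(-(V^2-|v|^2)^{-2})$ for $|v|<V$. After a Galilean change of frame and an increase of $V$, we have $u_c=0$.

Let $q:=\langle\sum_jp_{ij}(0)\rangle>0$. Molecular chaos predicts that each step contracts the velocities by the factor $1-hq$. For $0<\delta<\frac13$ we therefore set
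\[
g_t(v):=(1-hq)^{-dt}\Big(f\big((1-hq)^{-t}v\big)+\delta\Big).
\]
We run the Poisson crowd on the torus $\mathbb T_L$ of side $L$. Let $H(t)$ be the relative entropy of its law at time $t$ with respect to the Poisson law $P_t$ of intensity $g_t(v)\,dx\,dv$ on $\mathbb T_L\times B_V$.

\begin{proposition}\label{prop:entropy}
For every $S>0$ there is a constant $C_S$ with the following property. For every $\delta$ and all sufficiently small $h$, there are arbitrarily large $L$ such that
\[
H(t)\le C_S\,\delta\,e^{C_S\sqrt{\log(1/\delta)}}\,L^d,\qquad0\le t\le S/h .
\]
\end{proposition}

The proof follows the relative entropy method \cite{Y,OVY}. Its one-block estimate \cite{GPV}, which usually comes from noise, will come from velocity averaging \cite{GLPS}. We repeatedly use the entropy inequality
\begin{equation}\label{eq:ent}
\E\,\Phi\le H+\log\E_Pe^{\Phi},
\end{equation}
valid when the law under $\E$ has relative entropy $H$ with respect to $P$.

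\begin{proof}
Constants $C$ may depend on $S$ and $f$, and constants $C_\delta$ on $\delta$ as well. We write $o_R(1)$ for a quantity which vanishes as $R\to\infty$, uniformly in $L$, $t$ and small $h$, when the parameters introduced before $R$ are fixed. We use the same notation for other parameters.

\medskip\noindent{\bf Step 1. Entropy production.}
One step of \eqref{eq:model} is a bijection with Jacobian $\det(I-h\Lap_p)^d$, where $\Lap_p$ is the Laplacian with weights $p_{ij}$. The logarithm of this Jacobian is $-dh\sum p_{ij}+O(h^2N)$. The total mass of $g_t$ on $B_V$ changes by $O(h\delta)$ per step. A Taylor expansion of $\log g_{t+1}(v_i(t+1))$ now gives
\begin{equation}\label{eq:prod}
H(t+1)-H(t)\le h\,\E\Psi_t+(Ch\delta+C_\delta h^2)L^d,\qquad H(0)\le C\delta L^d,
\end{equation}
where $\Psi_t=\sum_i\psi_i$ and
\[
\psi_i:=d\Big(\sum_jp_{ij}-q\Big)-\Big(\sum_jp_{ij}(v_j-v_i)+qv_i\Big)\cdot\nabla\log g_t(v_i).
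\]
Since $|\psi_i|\le C_\delta$, we have the a priori bound $H(t)\le C_\delta L^d$. Two further facts will be needed.

\smallskip
(a) \emph{Inserting an agent at $(x,v)$ changes $\Psi_t$ by $\sum_l\alpha_l(x)\chi_l(v)$, with $|\alpha_l|\le C_\delta$.} Here $\chi_l$ runs over $1$, $d+v\cdot\nabla\log g_t$, and the components of $v$ and $\nabla\log g_t$. The $\alpha_l(x)$ depend only on the agents within distance $4$ of $x$.

The form is read off from $\psi_i$. As for the bound, the new weights sum to at most $\frac23$. The insertion raises $m_j$ by at most $1$, and only if $|x_j-x|\le1$. So the old weights change in total by at most $\sum_{|x_j-x|\le1}1/m_j$. This sum is bounded, because $m_j\ge cM$ for each of $M$ agents lying in one cube of a small fixed size.

\smallskip
(b) \emph{Under any law of relative entropy at most $C_\delta L^d$, and for fixed $r$, the expected number of agents with more than $M$ others within distance $r$ is $o_M(1)L^d$.}

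If $M_z$ are the counts in unit cells, this number is at most $C_r\sum_zM_z\mathbf 1\{M_z>M/C_r\}$. Apply \eqref{eq:ent} to $a$ times the last sum, let $M\to\infty$, and then let $a\to\infty$.

\medskip\noindent{\bf Step 2. Redrawing the positions.}
Fix $t$, and abbreviate $g=g_t$, $\Psi=\Psi_t$, $H=H(t)$. Let $Z^s$ be the configuration at time $t$, advanced by $s$ steps of free flight. Free flight preserves $P_t$, so $Z^s$ also has relative entropy $H$.

Take $L$ to be a multiple of a large integer $R$, and divide $\mathbb T_L$ into cells of side $R$. Let $\Psi^R(Z)$ be the mean value of $\Psi$ after every position in $Z$ is redrawn independently and uniformly in its own cell. We claim that
\begin{equation}\label{eq:block}
\frac1T\sum_{s=0}^{T-1}\E\big[\Psi(Z^s)-\Psi^R(Z^s)\big]=o_T(1)L^d .
\end{equation}

Give the agents independent uniform colors in $\{1,\dots,K\}$, and redraw one color at a time. For the color $k$, remove the agents of that color from $Z^s$ and redraw those of colors less than $k$. Let $A_s(x,v)$ be the change of $\Psi$ caused by inserting $(x,v)$ into this configuration, averaged over the redrawing. Let $\Pi$ denote averaging in $x$ over the cells.

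We put the agents of color $k$ back one by one. By (a), redrawing this color lowers the mean value of $\Psi$ by
\[
\sum_{i\text{ of color }k}(A_s-\Pi A_s)(x_i+sv_i,v_i),
\]
up to an error $C_\delta$ for each agent of color $k$ with another one of that color within distance $CR$. By (b), the expected errors of all colors add up to at most $C_\delta(M/K+o_M(1))L^d$. It remains to bound the sum, over the agents of color $k$, of
\[
b_k(x,v):=\frac1T\sum_{s<T}(A_s-\Pi A_s)(x+sv,v),\qquad|b_k|\le C_\delta .
\]

For $\xi\ne0$, integrating in the direction of $\xi$ and using Parseval's identity on each period, we get
\[
\int_{B_V}\Big|\sum_sc_se^{is\xi\cdot v}\Big|^2dv\le C\big(1+|\xi|^{-1}\big)\sum_s|c_s|^2 .
\]
By Poincar\'e's inequality, a function $\alpha$ with mean zero on every cell satisfies $\|\alpha\|_{\dot H^{-1}}\le CR\|\alpha\|_{L^2}$, and hence $\|\alpha\|^2_{\dot H^{-1/2}}\le CR\|\alpha\|^2_{L^2}$. We apply these two bounds to the Fourier series of the coefficients $\alpha_l-\Pi\alpha_l$ from (a), and obtain
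\[
\iint_{\mathbb T_L\times B_V}|b_k|^2\,dx\,dv\le C_\delta\frac RT\,L^d .
\]

The function $b_k$ is determined by the other colors. Under $P_t$, the agents of color $k$ form a Poisson process of intensity $g/K$, independent of the other colors. Coloring does not change the relative entropy. So \eqref{eq:ent} yields, for every $a\ge1$,
\[
\E\sum_{i\text{ of color }k}|b_k(x_i,v_i)|\le\frac Ha+\frac1{aK}\,\E\iint\big(e^{a|b_k|}-1\big)g
\le C_\delta\Big(\frac1a+e^{C_\delta a}\sqrt{R/T}\Big)L^d .
\]
Summing over $k$ and choosing $M$, $K$, $a$, $T$ large, in this order, proves \eqref{eq:block}.

\medskip\noindent{\bf Step 3. A single cell.}
After redrawing, each agent lies within distance $2$ of the boundary of its cell with probability $O(1/R)$. At the cost of $C_\delta L^d/R$, we may therefore evaluate $\Psi^R$ as if each cell were a separate torus, of volume $W=R^d$.

Let $q_M$ be the mean of $\sum_jp_{ij}$ for $M$ independent uniform points in this torus, with $q_0=0$. By symmetry, each $p_{ij}$ has mean $q_M/(M-1)$. A cell which holds $M$ agents of mean velocity $\bar v$ thus contributes
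\begin{equation}\label{eq:cell}
(q_M-q)\sum_i\big(d+v_i\cdot\nabla\log g(v_i)\big)-q_M\,\bar v\cdot\sum_i\nabla\log g(v_i)+O(C_\delta).
\end{equation}
We show that this is quadratic in the fluctuations
\[
Y_l:=\sum_i\chi_l(v_i)-W\int_{B_V}\chi_lg\,dv .
\]
Integration by parts shows that the two sums in \eqref{eq:cell} equal the corresponding $Y_l$ up to $O(\delta W)$.

Let $Y_*$ be the sum of $|Y_l|$ over the bounded functions, namely $1$ and the components of $v$. Let $X$ be $\min\{1,Y_*/W\}+\delta$, rounded up to a multiple of $W^{-1/2}$. By the proof of (a), $Mq_M$ is a Lipschitz function of $M$. Its mean is $nWq$ when $M$ is Poisson with mean $nW$. Hence $M|q_M-q|\le C(|M-nW|+\sqrt W)$. Treating $M\ge nW/2$ and $M<nW/2$ separately, we find
\[
|q_M-q|+|\bar v|\le CX .
\]

Put $\ell=\sqrt{\log(1/\delta)}$. From \eqref{eq:flat} and $\delta\le g\le C$ we have
\[
|\chi_l|\le C(1+|\log g|)^{3/2}\le C\ell\,(1+|\log g|).
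\]
For $|\sigma|\le c/\ell$, therefore, $e^{|\sigma\chi_l|}\le Cg^{-1/2}$, and
\[
\log\E_{P_t}e^{\sigma Y_l}=W\int\big(e^{\sigma\chi_l}-1-\sigma\chi_l\big)g\,dv\le C\sigma^2W\int\chi_l^2\,g^{1/2}\,dv\le C\sigma^2W .
\]
For the bounded $\chi_l$, this holds for all $|\sigma|\le1$.

The variable $X$ is bounded and takes at most $C\sqrt W$ values. Summing over these values and over both signs, we see that $\E_{P_t}\exp(aX|Y_l|-Ca^2X^2W)\le C\sqrt W$. Let $H_c$ be the relative entropy of $Z^s$ restricted to the cell. Then \eqref{eq:ent} gives
\begin{equation}\label{eq:XY}
\E X|Y_l|\le a^{-1}(H_c+C\log W)+CaW\,\E X^2 .
\end{equation}
This holds for $a\le c/\ell$ in general, and for $a\le c$ when $\chi_l$ is one of the bounded functions.

By definition, $WX^2\le CXY_*+C\delta^2W+C$. Using \eqref{eq:XY} with a small constant $a$, we get $W\E X^2\le C(H_c+\log W+\delta^2W)$. Using it again with $a=c/\ell$, we bound the mean of \eqref{eq:cell} by $C\ell(H_c+\log W)+C\delta W+C_\delta$. The cells are independent under $P_t$, so $\sum_cH_c\le H$. Hence
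\begin{equation}\label{eq:static}
\E\Psi^R(Z^s)\le C\ell H+\big(C\delta+o_R(1)\big)L^d .
\end{equation}

\medskip\noindent{\bf Step 4. Conclusion.}
Given $\delta$, fix $R$ and then $T$ so that the small terms in \eqref{eq:static} and \eqref{eq:block} are at most $\delta L^d$. For $s<T$, each agent of the true configuration at time $t+s$ is within $O(hT^2)$ of its state in $Z^s$. Also, $g_{t+s}-g_t=O(hT)$ in $C^1$.

If agent $i$ has at most $M$ others within distance $3$, then $\psi_i$ changes by at most $C_{\delta,M}hT^2$. The remaining agents are controlled by (b). So for small $h$, the true value of $\E\Psi_{t+s}$ is within $\delta L^d$ of $\E\Psi(Z^s)$. Summing \eqref{eq:prod} over $T$ steps, we arrive at
\[
H(t+T)-H(t)\le ChT\big(\ell H(t)+\delta L^d\big).
\]
Gronwall's lemma proves the claim at multiples of $T$. Between them, $H$ grows by at most $C_\delta hTL^d\le\delta L^d$.
\end{proof}

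\section{Time-asymptotic flocking at every density}\label{sec:flock}

Lemma \ref{lem:active} says that interactions die out. Lemma \ref{lem:chaos} says that once they do, all velocities meet. The two statements are compatible only if the crowd has flocked.

\begin{theorem}\label{thm:gap}
Let $\gamma$ be nonsingular with a gap at $\theta>0$, for instance $\gamma=\mathbf 1_{(\theta,\infty)}$. Consider a Poisson crowd of any density $n>0$ in any dimension. Almost surely, every agent reaches a final velocity $v_i^\infty$ in finite time, and
\[
\sup_{i,j}|v_i^\infty-v_j^\infty|\le\frac\theta{\phi(0)},\qquad\sup_i|v_i^\infty-u_c|\le\frac\theta{\phi(0)} .
\]
In particular, $\Lambda_\infty\le\theta^2/\phi(0)^2$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:active} the final velocities exist, and $\nu_s$ converges in total variation to their law $\nu_\infty$. Almost surely all $v_i^\infty$ lie in $\operatorname{supp}\nu_\infty$, whose convex hull contains $u_c$. It is thus enough to bound the diameter of this support.

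Suppose that it contains $w,w'$ with $\phi(0)|w-w'|>\theta$. Choose $0<r<1$ and disjoint open balls $U\ni w$, $U'\ni w'$ such that
\[
\phi(x-x')|v-v'|>\theta\qquad\text{for }x,x'\in B_r,\ v\in U,\ v'\in U' .
\]
Let $\mathcal A_s^\tau$ be the event that $\omega_s^\tau$ has exactly two points with position in $B_2$, one in $B_r\times U$ and one in $B_r\times U'$. By Lemma \ref{lem:chaos},
\begin{equation}\label{eq:meet}
\lim_{\tau\to\infty}\mathbb P(\mathcal A_s^\tau)=n^2|B_r|^2e^{-n|B_2|}\,\nu_s(U)\,\nu_s(U').
\end{equation}

Call an agent \emph{late} if it is active at some time $t\ge s$. All other agents follow their free flight from time $s$ on. We claim that on $\mathcal A_s^\tau$, some late agent has either its true position $x_i(s+\tau)$ or its free position $x_i(s)+\tau v_i(s)$ in $B_2$.

If not, the true configuration in $B_2$ at time $s+\tau$ consists of exactly the two agents above, and neither is late. Neither has any other neighbor, and $3\phi\le1$, so $m_i=m_j=1$. Their stimulus then exceeds $\theta$. They are active at time $s+\tau$, hence late, which is a contradiction.

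Applying \eqref{eq:transport} to both kinds of position gives $\mathbb P(\mathcal A_s^\tau)\le2n|B_2|\eta_s$ for every $\tau$. We compare this with \eqref{eq:meet} and let $s\to\infty$. The result is $\nu_\infty(U)\nu_\infty(U')=0$, contrary to the choice of $w$ and $w'$.
\end{proof}

Next we remove both the discontinuity of the gain and the residual error, by a category argument in the spirit of \cite{OU}. Let $\mathcal G$ be the set of smooth gains $(0,\infty)\to[0,1]$, with the topology of locally uniform convergence of all derivatives. It is completely metrizable.

\begin{theorem}\label{thm:generic}
There is a dense $G_\delta$ set $\mathcal G_*\subset\mathcal G$ such that $\Lambda_\infty(\gamma,f)=0$ for every $\gamma\in\mathcal G_*$ and every bounded, compactly supported $f\ge0$ with $\int f>0$.
\end{theorem}

\begin{proof}
The sets $\mathcal K_k:=\{f:\ 0\le f\le k\mathbf 1_{B_k},\ \int f\ge1/k\}$ are weak-$*$ compact in $L^\infty$, and they exhaust the admissible $f$. By Baire's theorem and the monotonicity of $\Lambda$, it suffices to show that each set
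\[
\mathcal U_k:=\Big\{\gamma\in\mathcal G:\ \sup_{f\in\mathcal K_k}\Lambda(t;\gamma,f)<\frac1k\ \text{ for some }t\Big\}
\]
is open and dense.

Fix $t$. By finite speed of propagation there is a bounded set $D$ such that, for $f\in\mathcal K_k$,
\[
n\big(\Lambda(t;\gamma,f)+|u_c|^2\big)=e^{-n|D|}\sum_{N\ge1}\frac1{N!}\int_{(D\times B_k)^N}e_N^\gamma(Z)\prod_{i=1}^Nf(v_i)\,dZ .
\]
Here $e_N^\gamma(Z)\in[0,Nk^2]$ is the sum of $|v_i(t)|^2$ over the agents starting in $[0,1)^d$, for the finite crowd issued from $Z$. The series converges uniformly in $\gamma$ and $f$, which has two consequences.
\begin{enumerate}
\item[(i)] For any gain, $\Lambda(t;\gamma,\cdot)$ is continuous on $\mathcal K_k$, since tensor powers preserve bounded weak-$*$ convergence.
\item[(ii)] If $e_N^{\gamma_l}\to e_N^\gamma$ pointwise for each $N$, then $\Lambda(t;\gamma_l,\cdot)\to\Lambda(t;\gamma,\cdot)$ uniformly on $\mathcal K_k$.
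\end{enumerate}

If $\gamma_l\to\gamma$ in $\mathcal G$, the continuous maps $z\mapsto\gamma_l(|z|)z$ converge locally uniformly on $\R^d$. So (ii) applies, and $\mathcal U_k$ is open.

For density, take $\gamma\in\mathcal G$. After a small perturbation we may assume $\inf\gamma>0$. Choose $\theta$ small, with $\theta^2/\phi(0)^2<1/k$. By Lemma \ref{lem:nonsing}, choose $\kappa<1$ close to $1$ so that $\gamma_*=\kappa\gamma\mathbf 1_{(\theta,\infty)}$ is nonsingular. The sets $\{f:\Lambda(t;\gamma_*,f)<1/k\}$ are open by (i) and increase with $t$. They cover $\mathcal K_k$ by Theorem \ref{thm:gap}. Hence $\max_{\mathcal K_k}\Lambda(t;\gamma_*,\cdot)<1/k$ for some $t$.

Let $\gamma_l\in\mathcal G$ agree with $\gamma_*$ outside $(\theta,\theta+1/l)$. A finite crowd experiences finitely many stimuli up to time $t$, so its trajectories under $\gamma_l$ and $\gamma_*$ coincide for large $l$. By (ii), $\gamma_l\in\mathcal U_k$ for large $l$. These gains are as close to $\gamma$ as we please when $\theta$, $1-\kappa$ and $1/l$ are small.
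\end{proof}

We close this section with the linear law.

\begin{theorem}\label{thm:linear}
Let $f$ be regular in the sense of \eqref{eq:flat}, with any density $n>0$. For the constant gains $\gamma\equiv h$,
\[
\lim_{h\to0}\Lambda_\infty(h,f)=0 .
\]
\end{theorem}

\begin{proof}
Take $u_c=0$ and $t=\lfloor S/h\rfloor$. By finite speed of propagation, $\Lambda(t)$ may be computed on any large enough torus. Inequality \eqref{eq:ent} with $\Phi=\sum|v_i|^2$, together with Proposition \ref{prop:entropy}, gives for small $h$
\[
n\Lambda_\infty\le n\Lambda(t)\le\frac{H(t)}{L^d}+\int_{B_V}\big(e^{|v|^2}-1\big)g_t\,dv\le C_S\,\delta\,e^{C_S\sqrt{\log(1/\delta)}}+Ce^{-2qS}.
\]
The last constant $C$ does not depend on $S$. Let $h\to0$, then $\delta\to0$, then $S\to\infty$.
\end{proof}

\begin{remark}
Some condition on the data is indispensable. For $d\ge2$, fill parallel slabs more than one unit apart with agents sliding along the slabs in alternating directions. No velocity ever changes, whatever the gain.
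\end{remark}

\section{From particles to a closed hydrodynamic description}\label{sec:hydro}

Let $f_0(y,v)\ge0$ be continuous, with compact support in $\R^d\times B_V$. We write $\rho_0=\int f_0\,dv$ and $\rho_0u_0=\int vf_0\,dv$. Suppose that $u\in C^2_b([0,T]\times\R^d)$ solves
\[
\partial_tu+u\cdot\nabla u=0,\qquad u(0,\cdot)=u_0 .
\]
Such a solution exists for small $T$ whenever $u_0\in C_b^2$. Let $\rho(t)$ be the image of $\rho_0$ under $y\mapsto y+tu_0(y)$. Then
\begin{equation}\label{eq:Euler}
\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)=0 .
\end{equation}
This is the moment system of \cite{HT} with vanishing stress tensor and without the long-range source.

Let $\eps$ be the ratio of the interaction range to the size of the crowd, and put $y_i=\eps x_i(0)$. At the macroscopic time $t$, we compare the agents with \eqref{eq:Euler} through
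\[
\Gamma_\eps(t):=\eps^d\,\E\sum_i\Big(|v_i(t/\eps)-u_0(y_i)|^2+|\eps x_i(t/\eps)-y_i-tu_0(y_i)|^2\Big).
\]
In discrete time, $t/\eps$ is rounded down. If $\Gamma_\eps(t)\to0$, the law of large numbers for the $y_i$ shows that $\eps^d\sum_i\delta_{(\eps x_i,v_i)}$ converges weakly, in probability, to $\rho(t,y)\,dy\,\delta_{u(t,y)}(dv)$. In particular, the stress tensor and the heat flux vanish in the limit.

\subsection{Fixed density}

\begin{theorem}\label{thm:hydro}
Start \eqref{eq:model}, with any gain, from a Poisson process of intensity $f_0(\eps x,v)\,dx\,dv$. For $0<t\le T$,
\[
\limsup_{\eps\to0}\Gamma_\eps(t)\le C\int\rho_0(y)\,\Lambda_\infty\big(\gamma,f_0(y,\cdot)\big)\,dy,\qquad C=C(u,T).
\]
The right-hand side is zero for every $\gamma\in\mathcal G_*$, and it is $O(\theta^2)$ for $\gamma=\mathbf 1_{(\theta,\infty)}$. For $\gamma\equiv h$ it tends to zero with $h$, provided each $f_0(y,\cdot)$ is regular.
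\end{theorem}

\begin{proof}
Set $u_i(k)=u(\eps k,\eps x_i(k))$ and $w_i=v_i-u_i$.

\medskip\noindent{\bf Step 1. The initial layer.}
Fix $s$. Up to time $s$, an agent starting at $y/\eps$ is influenced only by a ball of fixed radius. In that ball, the initial process can be coupled to the homogeneous one of intensity $f_0(y,v)$ so that the two agree with probability $1-o(1)$. Also, $u_i(s)=u_0(y_i)+O(\eps s)$. Mecke's formula then gives
\begin{equation}\label{eq:layer}
\lim_{\eps\to0}\eps^d\,\E\|w(s)\|^2=\int\rho_0(y)\,\Lambda\big(s;\gamma,f_0(y,\cdot)\big)\,dy .
\end{equation}

\medskip\noindent{\bf Step 2. Stability.}
We use a modulated energy, as in \cite{FK,CC}. Let $N$ be the number of agents, and put $\hat w=v(k+1)-u(k)=w-\Lap v$. Since $0\le\Lap\le1$,
\[
\|\hat w\|^2\le\|w\|^2-(v,\Lap v)+2(u,\Lap v)\le\|w\|^2+(u,\Lap u)\le\|w\|^2+C\eps^2N .
\]
The equation for $u$ gives $u_i(k+1)=u_i(k)+\eps(\hat w_i\cdot\nabla)u+O(\eps^2)$. Hence
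\[
\|w(k+1)\|^2\le(1+C\eps)\|w(k)\|^2+O(\eps^2N),
\]
and so $\|w(k)\|^2\le C\|w(s)\|^2+O(\eps N)$ for $s\le k\le T/\eps$.

Finally, $y_i+tu_0(y_i)$ is an integral curve of the Lipschitz field $u$. By Gronwall's lemma, its distance from $\eps x_i(k)$ at $t=\eps k$ is at most $C\eps\sum_{l\le k}|w_i(l)|$. Therefore
\[
\Gamma_\eps(t)\le C\eps^d\,\E\|w(s)\|^2+O\big(\eps(s+1)\big).
\]
We insert \eqref{eq:layer} and let $s\to\infty$. The three special cases follow from Theorems \ref{thm:gap}--\ref{thm:linear} and dominated convergence.
\end{proof}

\subsection{The continuous-time system}
In \eqref{eq:CS} the weights are not normalized, so dense clusters could transmit a large stress. We show that such clusters cannot form without dissipating a corresponding amount of energy.

\begin{theorem}\label{thm:ode}
Start \eqref{eq:CS} from a Poisson process of intensity $nf_0(\eps x,v)\,dx\,dv$. As $\eps\to0$, let $n\to\infty$ arbitrarily slowly, and let $\lambda\ge1$ satisfy $\lambda\eps\to0$. Then $n^{-1}\Gamma_\eps(t)\to0$ for $0<t\le T$.
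\end{theorem}

\begin{proof}
We write $[\xi]:=\eps^dn^{-1}\E\xi$, $u_i=u(\eps t,\eps x_i)$ and $w_i=v_i-u_i$.

\medskip\noindent{\bf Step 1. The initial layer.}
Fix $S$, and use the time $\tau=\lambda t\in[0,S]$. With $c_\phi=\int\phi$, we compare each agent with
\[
\bar v_i=u_0(y_i)+e^{-c_\phi\rho_0(y_i)\tau}\big(v_i(0)-u_0(y_i)\big),\qquad\bar x_i=x_i(0)+\frac1\lambda\int_0^\tau\bar v_i .
\]
In either motion, agent $i$ can meet only the agents $j$ initially within distance $1+2VS$. We write $j\sim i$ for these agents and $d_i$ for their number. Given the initial state of agent $i$, the residual
\[
r_i:=\frac1n\sum_j\phi(\bar x_i-\bar x_j)(\bar v_j-\bar v_i)-\frac{d\bar v_i}{d\tau}
\]
has variance at most $C_S/n$. Its mean is $o(1)$ uniformly. Indeed, by uniform continuity we may replace $y_j$ by $y_i$, and the mean of the first term is then $c_\phi\rho_0(y_i)(u_0(y_i)-\bar v_i)=d\bar v_i/d\tau$.

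The errors $e_i=|x_i-\bar x_i|+|v_i-\bar v_i|$ are bounded by $C_S$ and satisfy
\[
\frac{de_i}{d\tau}\le e_i+\frac Cn\sum_{j\sim i}(e_i+e_j)+|r_i| .
\]
Each $d_i$ is Poisson with mean at most $C_Sn$, so $\E(d_i/n-C_S)_+=O(n^{-1/2})$. Summing over $i$ gives $\frac d{d\tau}[\sum e_i]\le C_S[\sum e_i]+o(1)$, and thus $[\sum e_i]\to0$.

Let $Q:=\frac1n\sum_{i,j}\phi(x_i-x_j)$, with the diagonal included. At the time $t_0=S/\lambda$, we conclude that
\begin{equation}\label{eq:layer2}
\limsup_{\eps\to0}\,[\|w(t_0)\|^2]\le\iint e^{-2c_\phi\rho_0S}|v-u_0|^2f_0\,dy\,dv,\qquad[Q(t_0)]\le C_S .
\end{equation}

\medskip\noindent{\bf Step 2. Crowding is controlled by dissipation.}
Let $D:=\frac\lambda n\sum_{i,j}\phi(x_i-x_j)|v_i-v_j|^2$. Partition space into cubes so small that $\phi(x-x')\ge\phi(0)/2$ within each cube, and let $M_z$ be the counts in these cubes. Then
\[
\#\{(i,j):|x_i-x_j|\le1\}\le C\sum_zM_z^2\le CnQ .
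\]
Moreover $|\nabla\phi|^2\le C\phi$, because $\phi\ge0$ has bounded second derivatives. The Cauchy-Schwarz inequality now gives $|\dot Q|\le C\sqrt{QD/\lambda}$. Hence
\begin{equation}\label{eq:Q}
Q(t)\le2Q(t_0)+\frac{CT}{\lambda\eps}\int_{t_0}^tD,\qquad t_0\le t\le T/\eps .
\end{equation}

\medskip\noindent{\bf Step 3. Stability.}
By the symmetry of $\phi$ and the equation for $u$,
\begin{align*}
\frac d{dt}\|w\|^2&=-2\eps\sum_iw_i\cdot(w_i\cdot\nabla)u-D+\frac\lambda n\sum_{i,j}\phi(x_i-x_j)(u_i-u_j)\cdot(v_i-v_j)\\
&\le C\eps\|w\|^2-\tfrac12D+C\lambda\eps^2Q .
\end{align*}
In view of \eqref{eq:Q}, the quantity $Y=\|w\|^2+\frac12\int_{t_0}^tD$ obeys $\dot Y\le C\eps Y+C\lambda\eps^2Q(t_0)$. Therefore
\[
\|w(t)\|^2\le C\|w(t_0)\|^2+C\lambda\eps\,Q(t_0),\qquad t_0\le t\le T/\eps,
\]
with $C$ independent of $S$. The positions are estimated as in Theorem \ref{thm:hydro}. We apply \eqref{eq:layer2}, let $\eps\to0$, and then let $S\to\infty$.
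\end{proof}

\section{Epilogue: transport in place of connectivity}\label{sec:epi}

In the long-range theory, the dissipation in \eqref{eq:diss} is bounded below because all agents communicate at all times. At fixed density no such bound is available, and at low density most agents start with no neighbor at all. Transport takes over this role. Agents of different velocities keep being brought together, unless the crowd develops correlations which steer them apart.

We have ruled out such correlations in two ways. When the gain has a gap, every deflection costs a fixed amount of energy, so steering must stop. When the gain is a small constant, the entropy produced by alignment is spent almost entirely on concentrating the velocity distribution, and too little is left to organize the positions.

For a fixed constant gain, or for \eqref{eq:CS} at fixed $n$ and $\lambda$, arbitrarily small deflections go on forever and neither argument reaches $t=\infty$. Whether $\Lambda_\infty$ is exactly zero in these cases remains open. Our arguments also give no rate for the convergence in Theorems \ref{thm:gap} and \ref{thm:generic}.

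\end{document}
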